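\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\SQ{\mathbf{Q}}
\def\SC{\mathbf{C}}
\def\SP{\mathbf{P}}
\def\KB{\bar{\kappa}}

\title{A short proof of Tono's classification of\\
rational plane curves with two cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tono determined the rational bicuspidal plane curves that become
$(-1)$-curves on their minimal embedded resolution.
We give an elementary proof of his theorem.
A Cremona transformation sends such a curve to a line,
and Noether's equations reduce the classification to one congruence.
The proof also parameterizes the curves and shows that
they are projectively unique.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
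\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $C\subset\SP^2=\SP^2(\SC)$ be an irreducible rational curve.
We call $C$ \emph{bicuspidal} if it has exactly two singular points
and each is a \emph{cusp}, that is, has a single branch.
The multiplicity sequences of the two cusps form
the \emph{numerical data} of $C$.
In these data, terms equal to $1$ are ignored,
and $m_k$ stands for $m$ repeated $k$ times.
We write $C'$ for the strict transform of $C$
on the minimal embedded resolution,
and $\KB$ for the logarithmic Kodaira dimension of $\SP^2\setminus C$.

We give new proofs of the two theorems of \cite{to}.
The first explains the role of the condition $(C')^2=-1$.

\begin{theorem}[Tono]\label{thm0}
Every rational bicuspidal plane curve satisfies $(C')^2\le0$,
with equality exactly when $\KB=1$.
\end{theorem}

The main theorem is the following classification.

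\begin{theorem}[Tono]\label{thm1}
The numerical data realized by rational bicuspidal plane curves
with $(C')^2=-1$ are exactly those listed below,
where $a\ge1$ and $b$ are integers.
\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l|c|l}
No. & Numerical data & Range & Degree\\ \hline
1 & $\{(ab+b-1,ab-1,b_{a-1},b-1),\ ((ab)_2,b_a)\}$ & $b\ge2$ & $2ab+b-1$\\
2 & $\{(ab+b,ab,b_a),\ ((ab+1)_2,b_a)\}$ & $b\ge2$ & $2ab+b+1$\\
3 & $\{(ab+1,ab-b+1,b_{a-1}),\ ((ab)_2,b_a)\}$ & $b\ge3$ & $2ab+1$\\
4 & $\{(ab+b,ab,b_a),\ ((ab+b-1)_2,b_a,b-1)\}$ & $b\ge3$ & $2ab+2b-1$
\end{tabular}
\end{center}
\end{theorem}

The data 1, 2 and 3 with $a=1$ go back to Fenske \cite{fe}.
Bodn\'ar \cite{bo} constructed all four series by quadratic transformations.
Palka and Pe{\l}ka \cite{pp} included them in a larger classification,
which takes Theorem~\ref{thm1} as an input.
They also deduced from the classification of embeddings
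$\SC^{\ast}\to\SC^2$ (cf.~\cite{ckr}) that each of these data
determines the curve up to projective equivalence.
Our argument proves this uniqueness as well.

The proof of Theorem~\ref{thm1} in \cite{to} uses Theorem~\ref{thm0},
the absence of affine lines on $\SQ$-homology planes of general type \cite{mt},
and the description of $\SC^{\ast\ast}$-fibrations in \cite{ms}.
It ends with a long case analysis of weighted chains.
Our proof needs none of these.
In Section~\ref{sec:bound} we show that a curve of degree $d$
is determined by an integer $n$ with $2\le n\le d/2$ and $d\equiv\pm1\pmod n$.
In Section~\ref{sec:ex} a single formula produces
as many curves as there are such integers.

The configuration of curves in Lemma~\ref{lem:square} is the one
in \cite[Figure 3]{to}, and our morphism $\psi$ combines
the two fibrations noticed in \cite[Section 4]{to}.
The description of $\SQ$-homology planes by blow-ups of line arrangements
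is due to tom Dieck and Petrie \cite{dp}.
Parameterizations of the kind used in Section~\ref{sec:ex} appear in
Borodzik and \.Zo{\l}\c{a}dek \cite[Main Theorem (c)--(f)]{bz}.
The simplification consists in obtaining the configuration
from the Picard number alone, and in replacing the analysis of chains by
Proposition~\ref{prop:bound} and a count.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We fix notation and recall some standard facts on blow-ups (cf.~\cite{bk}).

\subsection{Resolution of the cusps}
Let $C$ be a rational bicuspidal plane curve of degree $d$
with cusps $P_1,P_2$.
Let $\sigma:V\to\SP^2$ be its minimal embedded resolution,
$K$ a canonical divisor of $V$, and $D=\sigma^{-1}(C)$, taken reduced.
The divisor $D$ has simple normal crossings,
and the number of its components is the Picard number $\rho$ of $V$.
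The connected components of $D-C'$ are
$\sigma^{-1}(P_1)$ and $\sigma^{-1}(P_2)$.

Let $H_k$ be the last exceptional curve over $P_k$.
Each center after $P_k$ lies on the preceding exceptional curve,
and by minimality the last center lies on two exceptional curves.
Thus $H_k^2=-1$, the curve $H_k$ meets $C'$
and exactly two other components of $D$,
and every component of $D-C'-H_1-H_2$ has self-intersection at most $-2$.

\subsection{The Euclidean algorithm}\label{sec:euclid}
For positive integers $\alpha,\beta$, define a sequence
$e(\alpha,\beta)=e(\beta,\alpha)$ by
\[
e(\alpha,\alpha)=(\alpha),\qquad
e(\alpha,\beta)=(\alpha,e(\alpha,\beta-\alpha))\quad\text{if }\alpha<\beta.
\]
By induction, its terms $e_j$ satisfy
\begin{equation}\label{eq:euclid}
\sum e_j=\alpha+\beta-\gcd(\alpha,\beta),\qquad \sum e_j^2=\alpha\beta.
\end{equation}
Suppose that two local coordinates have orders $\alpha,\beta$ on a cusp.
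The multiplicity is $\min(\alpha,\beta)$, and if $\alpha<\beta$,
a blow-up changes the orders to $\alpha,\beta-\alpha$.
Hence the multiplicity sequence begins with $e(\alpha,\beta)$.

Let $h$ be the last multiplicity greater than $1$.
After the corresponding blow-up, the branch is smooth
and has contact of order $h$ with the new exceptional curve.
So the minimal embedded resolution ends with
exactly $h$ blow-ups of multiplicity $1$.
If $\gcd(\alpha,\beta)=1$, then $e(\alpha,\beta)$ ends with $(h,1_h)$,
and therefore accounts for all blow-ups of the resolution.

\subsection{Toric blow-ups}
Let $\xi,\eta$ be affine coordinates on the plane.
Blow up the origin, and then, zero or more times,
a node of the total transform of $\xi\eta=0$
lying on the latest exceptional curve.
We call this a \emph{toric sequence}.
Its \emph{weights} $(p,q)$ are the orders of $\xi,\eta$
along the last exceptional curve $E$.

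\begin{lemma}\label{lem:toric}
A toric sequence has the following properties.
\begin{enumerate}
\item[\textnormal{(i)}]
Its weights are coprime and determine the sequence.
\item[\textnormal{(ii)}]
The coefficient of $E$ in the relative canonical divisor is $p+q-1$.
\item[\textnormal{(iii)}]
If a smooth germ meets $E$ transversally at a general point,
then the equation of its image in the plane has order $pq$ along $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
A single blow-up has weights $(1,1)$.
Removing the first blow-up from a longer sequence leaves
a toric sequence with weights $(p-q,q)$ or $(p,q-p)$,
according to which node is the second center.
This gives (i) by induction.

Composing the charts of the blow-ups, we get coordinates $s,w$
at a general point of $E=\{s=0\}$ with $w\ne0$ and
\[
\xi=s^pw^{p'},\qquad \eta=s^qw^{q'},\qquad pq'-p'q=\pm1.
\]
The Jacobian has order $p+q-1$ in $s$, which is (ii).
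On the branch in (iii), $\xi$ and $\eta$ have orders $p$ and $q$.
Its equation is therefore $\xi^q-c\eta^p$, with $c\ne0$,
plus terms of weight greater than $pq$.
This has order $pq$ in $s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm0}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This section is not needed for Theorem~\ref{thm1}.
As in \cite{to}, we use the result of Wakabayashi and Tsunoda
that $\KB\ge1$ for every rational bicuspidal plane curve \cite{wak,ts}.
Take any $r>0$ with $\dim|r(K+D)|>0$,
and let $M$ and $Z$ be the moving and fixed parts of this system.
The divisor $M$ is nef and nonzero.

Suppose $(C')^2\ge0$.
Then $C'$ is nef, and $(K+D)C'=0$ by adjunction, so $MC'=0$.
The Hodge index theorem gives $(C')^2=M^2=0$.
Since this holds for all such $r$, we have $\KB=1$.

It remains to show that $\KB=1$ implies $(C')^2=0$.
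We use the following consequence of the fact that
plane curves have positive self-intersection.
\begin{equation}\label{eq:meet}
\text{An irreducible curve $E\not\subset D$ with $E^2\le0$ meets $D-C'$.}
\end{equation}
As $K+D$ is not big, $(M+\varepsilon Z)^2\le0$
for all rational $\varepsilon\in[0,1]$.
Thus $M^2=MZ=0$, and $|M|$ defines a fibration of $V$
whose general fiber $F$ is irreducible and satisfies $(K+D)F=0$.
By \eqref{eq:meet} we have $(D-C')F>0$.
Hence $KF<0$, so that $F\cong\SP^1$ and $DF=2$.

We claim that if $H_k$ lies in a fiber,
then every horizontal component of $D$ meets $H_k$.
A $(-1)$-curve in a fiber meets at most two other components of that fiber,
and its multiplicity is the sum of theirs.
So either at least two of the three neighbors of $H_k$ in $D$ are horizontal,
or exactly one is and $H_k$ has multiplicity at least $2$.
In both cases the neighbors account for all of $DF=2$, as claimed.

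Since $H_1$ and $H_2$ are disjoint, the claim shows that
if one of them is vertical, so is the other.
Then only their common neighbor $C'$ can be horizontal,
contrary to $(D-C')F>0$.
Thus $H_1$ and $H_2$ are sections, and the rest of $D$ is vertical.
Let $F_0$ be the fiber containing $C'$.
No component of $F_0$ other than $C'$ meets $H_1+H_2$.
Every connected component of $D-C'-H_1-H_2$ does meet $H_1+H_2$,
and so lies in a different fiber.
Another component of $F_0$ would therefore contradict \eqref{eq:meet}.
Hence $F_0=C'$ and $(C')^2=0$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm1}}\label{sec:bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Suppose $(C')^2=-1$.
Contracting $H_1$ and $H_2$ turns $C'$ into a smooth rational curve $R$
with $R^2=1$ on a rational surface.
The sequence
$0\to\mathcal O\to\mathcal O(R)\to\mathcal O_{\SP^1}(1)\to0$
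and the vanishing of $H^1(\mathcal O)$ show that
$|R|$ is a net without base points.
We obtain a birational morphism
\[
\psi:V\to\SP^2,\qquad \psi^{\ast}L_\infty=H_1+C'+H_2,
\]
where $L_\infty=\psi(C')$ is a line.
Over a neighborhood of $L_\infty$, it is the blow-up
of the two distinct points $\psi(H_1)$ and $\psi(H_2)$.

Let $S_1,S_3$ be the neighbors of $H_1$ in $D-C'$,
and $S_2,S_4$ those of $H_2$.
We read these indices modulo $4$.
Since $S_i\cdot\psi^{\ast}L_\infty=1$, each $L_i=\psi(S_i)$ is a line.
The lines $L_1,L_3$ meet at $\psi(H_1)$, and $L_2,L_4$ meet at $\psi(H_2)$.
So they are the sides of a parallelogram in $\SP^2\setminus L_\infty$,
with vertices $Q_i=L_i\cap L_{i+1}$.

\begin{lemma}\label{lem:square}
Over $\SP^2\setminus L_\infty$, the morphism $\psi$ consists of
one toric sequence at each $Q_i$, with axes $L_i$ and $L_{i+1}$.
The last exceptional curves $E_1,\ldots,E_4$ of these sequences
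are exactly the curves contracted by $\psi$ that are not contained in $D$.
\end{lemma}
\begin{proof}
The morphism $\psi$ contracts $\rho-1$ curves.
It contracts all $\rho$ components of $D$ except $C',S_1,\ldots,S_4$,
as one sees by intersecting with $\psi^{\ast}L_\infty$.
So exactly four contracted curves are not in $D$.
Consider the path from $S_i$ to $S_{i+1}$
in the tree $S_i\cup\psi^{-1}(Q_i)\cup S_{i+1}$.
It joins the two connected components of $D-C'$ and does not contain $C'$.
Hence it contains a curve $E_i\not\subset D$.
This accounts for all four curves.

Every other curve contracted to a point off $L_\infty$
has self-intersection at most $-2$.
Thus $\psi$ blows up no point off $L_\infty$ except the $Q_i$,
and $E_i$ is the only $(-1)$-curve over $Q_i$.
It follows that each center after $Q_i$ lies on
the preceding exceptional curve, and that $E_i$ comes last.
If some center were a smooth point of
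the reduced total transform of $L_i+L_{i+1}$,
then all curves over it, including $E_i$, would lie off the path.
So all centers are nodes.
\end{proof}

Let $(p_i,q_i)$ be the weights at $Q_i$, so that $E_i$ has coefficient
$p_i$ in $\psi^{\ast}L_i$ and $q_i$ in $\psi^{\ast}L_{i+1}$.
\emph{These weights determine $C$ up to projective equivalence.}
Indeed, all parallelograms with cyclically numbered sides
are affinely equivalent.
By Lemmas~\ref{lem:toric} (i) and \ref{lem:square},
the weights then determine $V$, $D$ and $C'$,
and contracting $D-C'$ recovers $(\SP^2,C)$.

Let $d_i\ge1$ be the degree of the plane curve $\sigma(E_i)$.
The last two relations below are Noether's equations
for the Cremona transformation $\sigma\circ\psi^{-1}$.

\begin{lemma}\label{lem:noether}
We have
\[
q_id_i+p_{i+1}d_{i+1}=d,\qquad
\sum_{i=1}^4 d_i=d+3,\qquad
\sum_{i=1}^4 p_iq_id_i^2=d^2-1.
\]
\end{lemma}
\begin{proof}
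Let $\Lambda$ be the pull-back of a general line by $\sigma$.
Then $\Lambda^2=1$, $K\Lambda=-3$ and $C'\Lambda=d$.
The curve $\Lambda$ misses $D-C'$
and meets $E_i$ transversally at $d_i$ general points.
In particular $\Gamma=\psi(\Lambda)$ has degree $d$.
By Lemmas~\ref{lem:toric} and \ref{lem:square},
the following hold modulo components of $D-C'$:
\begin{align*}
\psi^{\ast}L_{i+1}&=q_iE_i+p_{i+1}E_{i+1},\\
K&\sim\psi^{\ast}K_{\SP^2}+\textstyle\sum(p_i+q_i-1)E_i,\\
\psi^{\ast}\Gamma&=\Lambda+\textstyle\sum p_iq_id_iE_i.
\end{align*}
Intersect each with $\Lambda$.
The first gives the first relation, and hence $\sum(p_i+q_i)d_i=4d$.
The second then gives $-3=-3d+4d-\sum d_i$,
and the third gives $d^2=1+\sum p_iq_id_i^2$.
\end{proof}

We now solve these equations. Put
\[
N(d)=\{\,n\in\mathbf{Z}\mid 2\le n\le d/2,\ d\equiv\pm1\ (\mathrm{mod}\ n)\,\}.
\]

\begin{proposition}\label{prop:bound}
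Up to projective equivalence, there are at most $\#N(d)$
rational bicuspidal plane curves of degree $d$ with $(C')^2=-1$.
\end{proposition}
\begin{proof}
Put $u_i=p_id_i>0$.
Then $q_id_i=d-u_{i+1}$, and so $d_i=\gcd(u_i,d-u_{i+1})$.
Thus $d$ and the $u_i$ determine the weights, and hence $C$.
The last relation of Lemma~\ref{lem:noether} factors:
\[
1=d^2-\sum u_i(d-u_{i+1})=(d-u_1-u_3)(d-u_2-u_4).
\]
The two factors are both $1$ or both $-1$.
Exchanging the names of $S_2$ and $S_4$ replaces $u_i$ by $d-u_{2-i}$,
which changes their sign.
So we may assume that
\begin{equation}\label{eq:u}
u_1+u_3=u_2+u_4=d-1,\qquad\text{and hence}\qquad
d_i=\gcd(u_i,u_{i-1}+1).
\end{equation}
After a cyclic renumbering, which may exchange the two cusps,
$u_1$ is the least of the $u_i$.
Then $u_3$ is the greatest, and \eqref{eq:u} gives
\[
d_1+d_2+d_4\le u_1+(u_1+1)+(u_3+1-u_4)=u_1+u_2+2.
\]
Since $\sum d_i=d+3=u_1+u_3+4$, we get
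\[
d_3\ge u_3-u_2+2>|u_3-u_2-1|.
\]
But $d_3$ divides $u_3-u_2-1$. Therefore $u_3=u_2+1$.
Writing $n=u_4$, we have
\[
(u_1,u_2,u_3,u_4)=(n-1,\ d-n-1,\ d-n,\ n).
\]
So $d$ and $n$ determine $C$, and it suffices to show that $n\in N(d)$.
From $1\le u_1\le u_2$ we get $2\le n\le d/2$.
By \eqref{eq:u},
\begin{align*}
d_1&=\gcd(n-1,n+1)\le2, & d_2&=\gcd(n,d-1),\\
d_3&=d-n, & d_4&=\gcd(n,d+1).
\end{align*}
Now $\sum d_i=d+3$ gives $d_2+d_4>n$.
Both $d_2$ and $d_4$ divide $n$, so one of them equals $n$.
That is, $d\equiv\pm1\pmod n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm1} --- continued}\label{sec:ex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We construct the curves of Theorem~\ref{thm1}
and show that they attain the bound of Proposition~\ref{prop:bound}.
For $b=2$, the formulas No.~1 and No.~3 give the same data,
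and from now on we list these data under No.~3.
To each entry we attach integers $m$, $m'$ and $n$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
No. & Range & $m$ & $m'$ & $n$ & $d=m+m'$\\ \hline
1 & $b\ge3$ & $ab$ & $ab+b-1$ & $2a+1$ & $nb-1$\\
2 & $b\ge2$ & $ab+1$ & $ab+b$ & $2a+1$ & $nb+1$\\
3 & $b\ge2$ & $ab$ & $ab+1$ & $2a$ & $nb+1$\\
4 & $b\ge3$ & $ab+b-1$ & $ab+b$ & $2a+2$ & $nb-1$
\end{tabular}
\end{center}
In every row, $m'>m\ge b$, the difference $\delta=m'-m$ is $1$ or $b-1$,
and the numbers $\gcd(m,b)$, $\gcd(m',b)$ are $1$ and $b$ in some order.

\begin{proposition}\label{prop:ex}
Write $t^b-1=f(t)g(t)$ with $\deg f=\delta$.
The image $C$ of
\[
\nu:\SP^1\to\SP^2,\qquad
t\mapsto(x:y:z)=(t^{2m}f(t):g(t):t^m)
\]
is a rational bicuspidal curve of degree $d$ with $(C')^2=-1$.
Its numerical data are the corresponding entry of Theorem~\ref{thm1}.
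\end{proposition}
\begin{proof}
Only $t=0$ and $t=\infty$ map to the line $z=0$,
and their images are $P_1=(0:1:0)$ and $P_2=(1:0:0)$.
We have $xy+z^2=t^{2m+b}$.
So the local coordinates $z/y$, $(xy+z^2)/y^2$ at $P_1$
have orders $m$, $2m+b$ in $t$.
The local coordinates $z/x$, $y/x$ at $P_2$
have orders $m'$, $2m'-b$ in $1/t$.
As each $P_k$ has a single preimage,
the degree of $\nu$ onto $C$ divides all four orders.
One of the two pairs is coprime.
Hence $\nu$ is birational onto $C$, and $\deg C=2m+\delta=d$.

The points $P_1,P_2$ are thus cusps, and their multiplicity sequences begin with
\begin{equation}\label{eq:seq}
\begin{aligned}
e(m,2m+b)&=(m,\ m,\ e(m,b)),\\
e(m',2m'-b)&=(m',\ m'-b,\ e(m'-b,b)).
\end{aligned}
\end{equation}
Let $e_j$ run over the terms of both sequences.
By \eqref{eq:euclid},
\begin{align*}
\sum e_j&=3d-b-1,\\
\sum e_j^2&=2m^2+2(m')^2-b\delta=d^2-\delta(b-\delta)=d^2-b+1.
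\end{align*}
Therefore $\sum e_j(e_j-1)=(d-1)(d-2)$.
By the genus formula, $C$ has no further singular points,
proper or infinitely near.
So $C$ is bicuspidal, with numerical data \eqref{eq:seq}.
These become the entries of Theorem~\ref{thm1} on substituting
\[
e(kb,b)=(b_k),\quad e(kb+1,b)=(b_k,1_b),\quad
e(kb+b-1,b)=(b_k,b-1,1_{b-1}).
\]

By Section~\ref{sec:euclid}, the sequence in \eqref{eq:seq} that comes from
the coprime pair accounts for the whole resolution of its cusp.
The other sequence ends with $b$,
so its cusp needs $b$ more blow-ups of multiplicity $1$.
Hence $(C')^2=d^2-\sum e_j^2-b=-1$.
\end{proof}

It remains to see that there are no other curves.
Fix $d$ and let $n\in N(d)$.
Since $d\ge2n$, we can write $d=nb+1$ with $b\ge2$,
or $d=nb-1$ with $b\ge3$.
For $n=2$ we can always use the first form.
Thus $(d,n)$ occurs in the table of this section,
and Proposition~\ref{prop:ex} gives a curve of degree $d$
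for each $n\in N(d)$.

From the table in Theorem~\ref{thm1},
the numerical data of this curve have exactly $n+3$ terms greater than $1$
if $n\ge3$, and exactly $4$ if $n=2$.
So these $\#N(d)$ curves have pairwise different numerical data.
By Proposition~\ref{prop:bound},
every rational bicuspidal plane curve of degree $d$ with $(C')^2=-1$
is projectively equivalent to one of them.
This proves Theorem~\ref{thm1},
and shows that the numerical data determine the curve
up to projective equivalence.
\qed

\end{document}
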